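\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Qn}{\mathcal{Q}_n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\xn}{\bar{\chi}_n}
\newcommand{\Fb}{\bar{F}_n}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

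\begin{document}

\title[The Euler characteristic process via positive association]{Functional limit theorems for the Euler characteristic process via positive association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional central limit theorem of Thomas and Owada for the Euler characteristic of a Vietoris--Rips complex over a Poisson process in the critical regime. Adding a point never destroys a simplex. As functions of the radius, the counts of even- and odd-dimensional simplices therefore have positively associated increments, and after centering they obey Doob's maximal inequality. Tightness then follows from convergence of moments at fixed radii. The proof allows any bounded density on $\R^d$, gives the functional strong law along the way, and applies unchanged to the \v{C}ech complex.
\end{abstract}

\maketitle

\section{Introduction}

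The Euler characteristic is a topological invariant that can be found by counting: it is the number of simplices of even dimension minus the number of odd dimension. In topological data analysis one builds a complex on a point cloud at every radius $t$, and obtains a curve of Euler characteristics. To do statistics with this curve one needs its fluctuations at all radii at once, that is, a functional limit theorem.

Random geometric complexes are surveyed in \cite{BK}. At a fixed radius, moments of the Euler characteristic were computed in \cite{DFRV}, and a central limit theorem for Boolean models was proved in \cite{HLS}. We work in the \emph{critical regime}, where about $n$ points are viewed at radii of order $n^{-1/d}$. In this regime Thomas and Owada \cite{TO} proved a functional strong law of large numbers (FSLLN) and a functional central limit theorem (FCLT) for the Vietoris--Rips complex over a Poisson process with bounded density. Krebs, Roycraft and Polonik \cite{KRP} extended the FCLT to \v{C}ech complexes and to binomial samples, for densities on $[0,1]^d$ that are uniform limits of step densities.

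The hard part of the FCLT is tightness. In \cite{TO} it comes from a bound, uniform in $n$, on a mixed fourth moment of two adjacent increments. That bound needs a case analysis of the ways in which four simplices can overlap, and a geometric estimate from \cite{Owada} for two simplices born in prescribed intervals. The proof in \cite{KRP} uses stabilization and a continuity estimate for the law of the birth time of a simplex. Proofs of related functional limit theorems, such as \cite{KH,BGH}, also rest on quantitative fourth-order bounds for short increments.

The purpose of this paper is to show that these estimates can be dispensed with. The number of even-dimensional simplices born in a given interval of radii can only grow when a point is added, and the same is true in odd dimensions. This monotonicity can take the place of the martingale property in the proof of Doob's inequality. The oscillation of each centered count over an interval is then controlled by the single increment across that interval. So we may let $n\to\infty$ with the interval \emph{fixed}, and what is left to bound is the variance of a Gaussian increment. That is done by scaling.

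The tools are classical. Positive correlation of increasing functions is Harris's inequality \cite{Harris}; see \cite[Chapter 20]{LP} for Poisson processes. Doob's inequality for associated summands, and the use of such maximal inequalities in invariance principles, are due to Newman and Wright \cite{NW81,NW82}. For martingales, Loynes \cite{Loynes} deduced tightness from finite-dimensional convergence. Association was applied to the normal approximation of subgraph counts in \cite{HLO}. At fixed radii we use the method of moments and a form of the diagram formula for Poisson $U$-statistics, as in \cite{LPST}. Our contribution is the observation that association in the \emph{radius} settles tightness; we do not know of an earlier use of it in this way. We prove the versions of all these tools that we need, and assume only textbook facts.

Section~\ref{preliminaries} sets up the notation and Section~\ref{results} states the theorems. The proofs are in Section~\ref{proofs}. The Appendix records the Mecke formula and the standard tightness criterion.

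\section{Preliminaries}\label{preliminaries}

\subsection{Topology}

Throughout, $\X$ denotes a finite subset of $\R^d$, while $\Y$ and $\cU$ denote \emph{non-empty} finite subsets.

\begin{defn}
Let $\rho(\Y)=\frac12\diam\Y$. The \emph{Vietoris--Rips complex} of $\X$ at radius $t\ge0$ is $\{\Y\subset\X:\rho(\Y)\le t\}$. If $\rho(\Y)$ is instead the radius of the smallest closed ball containing $\Y$, the same formula defines the \emph{\v{C}ech complex}.
\end{defn}

Thus $\Y$ belongs to the first complex when the closed balls of radius $t$ about its points meet pairwise, and to the second when they have a common point. Fix either choice. All we use about the measurable function $\rho$ is that
\begin{equation}\label{e:rho}
\rho(x+a\Y)=a\rho(\Y)\quad(x\in\R^d,\ a>0),\qquad \diam\Y\le2\rho(\Y).
\end{equation}
In particular, $\rho$ vanishes exactly on singletons.

\begin{defn}
A member of the complex with $k+1$ points is a \emph{$k$-simplex}, and $S_k(\X,t)$ is the number of these. The \emph{Euler characteristic} of the complex is $\sum_{k\ge0}(-1)^kS_k(\X,t)$.
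\end{defn}

\subsection{Tools}

Let $f$ be a probability density on $\R^d$ with $\|f\|_\infty<\infty$, let $\Pn$ be a Poisson process with intensity $nf$, and let $s_n>0$ satisfy $ns_n^d\to1$. The Euler characteristic process and its normalization are
\[
\chi_n(t):=\sum_{k\ge0}(-1)^kS_k(\Pn,s_nt),\qquad
\xn(t):=n^{-1/2}\big(\chi_n(t)-\E[\chi_n(t)]\big),\qquad t\ge0.
\]
We work with the rescaled Poisson process $\Qn:=s_n^{-1}\Pn$, whose intensity is $\lambda_n(x):=ns_n^df(s_nx)$.

For a function $g$ of sets, write $g(x_1,\dots,x_m)$ for $g(\{x_1,\dots,x_m\})$. Call $g$ \emph{local} if it is measurable, translation invariant, and satisfies
\begin{equation}\label{e:local}
|g(\Y)|\le c^{|\Y|}\,\one\{\diam\Y\le R\}
\end{equation}
for some finite $c\ge1$ and $R\ge0$. Local functions form a vector space. For local $g$ put
\[
F_n(g):=\sum_{\Y\subset\Qn}g(\Y),\qquad \Fb(g):=n^{-1/2}\big(F_n(g)-\E[F_n(g)]\big).
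\]
Since $F_n(|g|)\le(1+c)^{|\Qn|}$ and $|\Qn|$ is Poisson, all moments of $F_n(|g|)$ are finite. This justifies the exchanges of sums and expectations below. The basic local functions are
\[
h_t(\Y):=\one\{\rho(\Y)\le t\},\qquad h_t^k(\Y):=h_t(\Y)\,\one\{|\Y|=k+1\},
\]
\[
h_t^+:=\sum_{k\text{ even}}h_t^k,\qquad h_t^-:=\sum_{k\text{ odd}}h_t^k,\qquad e_t:=h_t^+-h_t^-.
\]
By \eqref{e:rho} we have $S_k(\Pn,s_nt)=F_n(h_t^k)$ and $\chi_n(t)=F_n(e_t)$. The processes $F_n(h_t^\pm)$, and by dominated convergence their means, lie in the space $D[0,\infty)$ of right-continuous functions with left limits.

\section{Main results}\label{results}

For the Vietoris--Rips complex the results in this section are due to Thomas and Owada \cite{TO}, and we keep their notation for the limits. For integers $k,l\ge0$ and $1\le j\le\min(k,l)+1$, put $m=k+l+2-j$ and
\begin{align*}
\psi_{j,k,l}(t,s)&:=\frac{\int_{\R^d}f(x)^m\dd x}{j!\,(k+1-j)!\,(l+1-j)!}\\
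&\qquad\times\int_{(\R^d)^{m-1}}h_t^k(0,y_1,\dots,y_k)\,h_s^l(0,y_1,\dots,y_{j-1},y_{k+1},\dots,y_{m-1})\dd\by.
\end{align*}
An integral over $(\R^d)^0$ means the value of the integrand. Let $\Psi_{k,l}(t,s):=\sum_{j=1}^{\min(k,l)+1}\psi_{j,k,l}(t,s)$.

\begin{prop}\label{p:moments}
For $t,s\ge0$ we have $n^{-1}\Cov\big(S_k(\Pn,s_nt),S_l(\Pn,s_ns)\big)\to\Psi_{k,l}(t,s)$ as $n\to\infty$. Moreover,
\begin{align*}
n^{-1}\E[\chi_n(t)]&\to K(t):=\sum_{k\ge0}(-1)^k\psi_{k+1,k,k}(t,t),\\
n^{-1}\Cov\big(\chi_n(t),\chi_n(s)\big)&\to\Gamma(t,s):=\sum_{k,l\ge0}(-1)^{k+l}\Psi_{k,l}(t,s),
\end{align*}
and both series converge absolutely.
\end{prop}

\begin{thm}[FSLLN]\label{t:fslln}
For every $T<\infty$, almost surely $\sup_{0\le t\le T}|n^{-1}\chi_n(t)-K(t)|\to0$.
\end{thm}

Being a limit of covariances, $\Psi$ is non-negative definite. So there is a centered, jointly Gaussian family $(\cH_k(t))_{k\ge0,\,t\ge0}$ with $\E[\cH_k(t)\cH_l(s)]=\Psi_{k,l}(t,s)$. By the absolute convergence in Proposition~\ref{p:moments}, the series
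\[
\cH(t):=\sum_{k\ge0}(-1)^k\cH_k(t)
\]
converges in $L^2$. It defines a centered Gaussian process with covariance $\Gamma$. The main theorem is the following.

\begin{thm}[FCLT]\label{t:main}
As $n\to\infty$,
\[
\xn\Rightarrow\cH\quad\text{in }D[0,\infty)\text{ with the Skorohod }J_1\text{-topology}.
\]
On each interval $[0,T]$, the process $\cH$ has a version whose paths are H\"older continuous of every exponent $\gamma\in[0,1/2)$.
\end{thm}

\begin{rem}
Only \eqref{e:rho} is used, so these results hold for both complexes and every bounded density. Tightness for the \v{C}ech complex was left open in \cite{TO}, and was proved in \cite{KRP} for the densities described in the Introduction. We do not treat the binomial samples also covered in \cite{KRP}.
\end{rem}

\section{Proofs}\label{proofs}

Define positive measures $\Lambda_n$ and $\mu$ on the non-empty finite sets through their integrals,
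\begin{align}
\Lambda_n(g)&:=\sum_{m\ge1}\frac1{m!}\int_{(\R^d)^m}g(x_1,\dots,x_m)\prod_{i=1}^m\lambda_n(x_i)\dd\bx,\notag\\
\mu(g)&:=\sum_{m\ge1}\frac{\int_{\R^d}f(x)^m\dd x}{m!}\int_{(\R^d)^{m-1}}g(0,y_1,\dots,y_{m-1})\dd\by.\label{e:mu}
\end{align}
For local $g$, the Mecke formula (Lemma~\ref{l:mecke}) gives $\E[F_n(g)]=\Lambda_n(g)$. Applied to one set at a time, it also gives, for local $g_1,\dots,g_p$,
\begin{equation}\label{e:disjoint}
\E\Bigg[\sum_{\substack{\cU_1,\dots,\cU_p\subset\Qn\\ \text{pairwise disjoint}}}\ \prod_{i=1}^pg_i(\cU_i)\Bigg]=\prod_{i=1}^p\E[F_n(g_i)].
\end{equation}

\subsection{Proof of moment asymptotics}

\begin{lem}\label{l:mean}
If $g$ is local, then $\mu(|g|)<\infty$ and $n^{-1}\E[F_n(g)]\to\mu(g)$.
\end{lem}

\begin{proof}
Substituting $x_1=x/s_n$ and $x_{i+1}=x_1+y_i$ gives
\[
\frac{\Lambda_n(g)}n=\sum_{m\ge1}\frac{(ns_n^d)^{m-1}}{m!}\int_{(\R^d)^{m-1}}g(0,\by)\bigg[\int_{\R^d}f(x)\prod_{i=1}^{m-1}f(x+s_ny_i)\dd x\bigg]\dd\by.
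\]
The bracket is at most $\|f\|_\infty^{m-1}$. It differs from $\int f^m$ by at most $\|f\|_\infty^{m-1}\sum_i\|f(\cdot+s_ny_i)-f\|_1$, which tends to $0$ because translation is continuous in $L^1$. With $L=\|f\|_\infty\sup_nns_n^d$, the $m$th integrand, including its prefactor, is thus dominated by $c^mL^{m-1}\prod_i\one\{|y_i|\le R\}/m!$. The integrals of these functions have a finite sum, so dominated convergence gives both claims.
\end{proof}

Higher moments reduce to this lemma once overlapping sets are merged into their union. For two sets the merging is expressed by
\[
(g\star g')(\cU):=\sum_{\Y\cup\Y'=\cU,\ \Y\cap\Y'\ne\emptyset}g(\Y)\,g'(\Y').
\]

\begin{lem}\label{l:gauss}
If $g,g'$ are local, then $g\star g'$ is local and $\E[\Fb(g)\Fb(g')]\to\mu(g\star g')$. Every moment of $\Fb(g)$ converges to the corresponding moment of the normal law $\mathcal N\big(0,\mu(g\star g)\big)$.
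\end{lem}

\begin{proof}
Let $g_1,\dots,g_r$ be local, with common constants $c,R$ in \eqref{e:local}. To a family of sets $(\Y_i)$ attach the graph that joins $i$ to $j$ when $\Y_i\cap\Y_j\neq\emptyset$. For non-empty $B\subset[r]:=\{1,\dots,r\}$ let
\[
g_B(\cU):=\sum\prod_{i\in B}g_i(\Y_i),
\]
where the sum is over the families $(\Y_i)_{i\in B}$ with union $\cU$ and connected graph. Thus $g_{\{i\}}=g_i$ and $g_{\{i,j\}}=g_i\star g_j$. The sum has at most $2^{r|\cU|}$ terms, each of size at most $c^{r|\cU|}$, and by connectedness all of them vanish if $\diam\cU>rR$. Hence $g_B$ is local.

For $A\subset[r]$, expand $\prod_{i\in A}F_n(g_i)$ as a sum over families $(\Y_i)_{i\in A}$. The components of the graph form a given partition $\pi$ of $A$ exactly when each subfamily $(\Y_i)_{i\in B}$, $B\in\pi$, is connected and the unions of these subfamilies are pairwise disjoint. So \eqref{e:disjoint} gives
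\[
\E\Big[\prod_{i\in A}F_n(g_i)\Big]=\sum_{\pi\text{ partition of }A}\ \prod_{B\in\pi}\E[F_n(g_B)].
\]
Insert this into the expansion of $\E\big[\prod_{i=1}^r(F_n(g_i)-\E[F_n(g_i)])\big]$. A partition of $[r]$ then appears once for each subset $D$ of its singleton blocks, with sign $(-1)^{|D|}$. It cancels unless it has no singletons, and therefore
\[
\E\Big[\prod_{i=1}^r\Fb(g_i)\Big]=\sum_{\substack{\pi\text{ partition of }[r]\\ \text{without singletons}}}n^{|\pi|-r/2}\prod_{B\in\pi}\frac{\E[F_n(g_B)]}n.
\]
Each quotient tends to $\mu(g_B)$ by Lemma~\ref{l:mean}. Also $|\pi|\le r/2$, with equality only for pairings, so only pairings survive in the limit. For $r=2$ the limit is $\mu(g_1\star g_2)$. If all $g_i$ equal $g$, it is $\mu(g\star g)^{r/2}$ times the number of pairings of $[r]$, which is the $r$th moment of $\mathcal N(0,\mu(g\star g))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:moments}]
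By definition $\mu(h_t^k)=\psi_{k+1,k,k}(t,t)$. A set of $m=k+l+2-j$ points is the union of a $(k+1)$-set and an $(l+1)$-set in $m!/\big(j!\,(k+1-j)!\,(l+1-j)!\big)$ ways, and the two sets then share $j$ points. For $j\ge1$ all these ways contribute the same integral to $\mu(h_t^k\star h_s^l)$, as one sees by moving the origin to a shared point and relabeling, which preserves Lebesgue measure. Hence $\mu(h_t^k\star h_s^l)=\Psi_{k,l}(t,s)$.

The sums of non-negative functions $\sum_kh_t^k=h_t$ and $\sum_{k,l}h_t^k\star h_s^l=h_t\star h_s$ are local, and so $\mu$-integrable. The two series in the proposition therefore converge absolutely, and
\begin{equation}\label{e:identify}
K(t)=\mu(e_t),\qquad\Gamma(t,s)=\mu(e_t\star e_s).
\end{equation}
The three limits are now instances of Lemmas~\ref{l:mean} and~\ref{l:gauss}.
\end{proof}

All the regularity in $t$ that we need comes from scaling.

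\begin{lem}\label{l:scaling}
The functions $t\mapsto\mu(h_t^\pm)$ are continuous. For each $T<\infty$ there is $C_T<\infty$ such that, whenever $0\le s\le t\le T$ and $g$ is local with $|g|\le h_t-h_s$,
\[
\mu(g\star g)\le C_T(t-s).
\]
\end{lem}

\begin{proof}
Let $G_t$ be one of $h_t^+$, $h_t^-$ and $h_t\star h_t$. By \eqref{e:rho}, $G_t(t\Y)=G_1(\Y)$ for $t>0$. So the $m$th term of $\mu(G_t)$ in \eqref{e:mu} is $t^{d(m-1)}$ times that of $\mu(G_1)$. This remains true at $t=0$, where only $m=1$ contributes. Thus $\mu(G_t)$ is a power series in $t$. It converges for every $t\ge0$ by Lemma~\ref{l:mean}, so it is Lipschitz on $[0,T]$.

If $|g|\le h_t-h_s$, then $g(\Y)g(\Y')\le h_t(\Y)h_t(\Y')-h_s(\Y)h_s(\Y')$: the right side is non-negative, and it equals $1$ whenever the left side is non-zero. Hence $\mu(g\star g)\le\mu(h_t\star h_t)-\mu(h_s\star h_s)\le C_T(t-s)$.
\end{proof}

\subsection{Proof of the FSLLN}

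This subsection is not needed for Theorem~\ref{t:main}. It follows the plan of \cite{TO}, where the split into even and odd dimensions is used for the same purpose.

\begin{proof}[Proof of Theorem~\ref{t:fslln}]
By Lemma~\ref{l:gauss}, $\E[\Fb(h_t^\pm)^4]$ is bounded in $n$, so $\sum_n\big(n^{-1/2}\Fb(h_t^\pm)\big)^4$ has finite mean and its terms tend to $0$ almost surely. With Lemma~\ref{l:mean}, it follows that almost surely $n^{-1}F_n(h_t^\pm)\to\mu(h_t^\pm)$ for all rational $t\ge0$. The functions on the left are non-decreasing in $t$, and the limits are continuous by Lemma~\ref{l:scaling}. So the convergence is uniform on bounded intervals. Now subtract and use \eqref{e:identify}.
\end{proof}

\subsection{Proof of finite-dimensional convergence in Theorem~\ref{t:main}}

\begin{proof}
A finite linear combination $\sum_ia_i\xn(t_i)$ equals $\Fb(g)$ for the local function $g=\sum_ia_ie_{t_i}$. A normal law, degenerate or not, is determined by its moments. So Lemma~\ref{l:gauss} and the method of moments give $\Fb(g)\Rightarrow\mathcal N(0,\mu(g\star g))$. By \eqref{e:identify} this is the law of $\sum_ia_i\cH(t_i)$, and the Cram\'er--Wold device finishes the proof.
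\end{proof}

\subsection{Proof of tightness in Theorem~\ref{t:main}}

Write $\xn=X_n^+-X_n^-$, where $X_n^\pm(t):=\Fb(h_t^\pm)$. Fix one of the two signs and call the process $X_n$. The next lemma is the Doob inequality of Newman and Wright \cite{NW82}, applied in the radius.

\begin{lem}\label{l:doob}
For all $n$, all $0\le s<t$ and all $\epsilon>0$,
\[
\P\Big(\sup_{s\le u\le t}|X_n(u)-X_n(s)|>\epsilon\Big)\le2\epsilon^{-4}\,\E\big[(X_n(t)-X_n(s))^4\big].
\]
\end{lem}

\begin{proof}
Let $g\ge0$ be local, and let $\varphi$ be a bounded measurable function of finite sets that is non-decreasing under inclusion. The Mecke formula gives
\[
\E[F_n(g)\varphi(\Qn)]=\int g(\Y)\,\E[\varphi(\Qn\cup\Y)]\,\Lambda_n(\mathrm d\Y)\ge\E[F_n(g)]\,\E[\varphi(\Qn)].
\]
In other words, we have the following case of Harris's inequality:
\begin{equation}\label{e:harris}
\E[\Fb(g)\varphi(\Qn)]\ge0.
\end{equation}

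Fix $s=u_0<\dots<u_N=t$ and $\sigma\in\{1,-1\}$, and set
\[
W_j:=\sigma\big(X_n(u_j)-X_n(s)\big),\qquad A_j:=\Big\{\max_{i\le j}W_i>\epsilon\Big\}.
\]
Since $h^\pm_{u_i}-h^\pm_s\ge0$ and the centering is deterministic, adding points to $\Qn$ cannot decrease $X_n(u_i)-X_n(s)$. So for either value of $\sigma$, the variable $\sigma\one_{A_j}$ is a non-decreasing function of $\Qn$. Applying \eqref{e:harris} to it, with $g=h^\pm_{u_{j+1}}-h^\pm_{u_j}$, gives $\E[(W_{j+1}-W_j)\one_{A_j}]\ge0$. On $A_N$, let $\tau$ be the first index with $W_\tau>\epsilon$. Summing over $j$,
\[
0\le\E\Big[\sum_{j=0}^{N-1}(W_{j+1}-W_j)\one_{A_j}\Big]=\E\big[(W_N-W_\tau)\one_{A_N}\big].
\]
By H\"older's inequality it follows that
\[
\epsilon\,\P(A_N)\le\E[W_N\one_{A_N}]\le\E[W_N^4]^{1/4}\,\P(A_N)^{3/4},
\]
so $\P(A_N)\le\epsilon^{-4}\E[W_N^4]$. Add the bounds for $\sigma=1$ and $\sigma=-1$, let $(u_j)$ run through the dyadic partitions of $[s,t]$, and use right-continuity.
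\end{proof}

\begin{proof}[Proof of tightness and weak convergence]
Fix $0\le s<t\le T$ and put $g=h_t^\pm-h_s^\pm$. By Lemmas~\ref{l:gauss} and~\ref{l:scaling},
\begin{equation}\label{e:fourth}
\lim_{n\to\infty}\E\big[(X_n(t)-X_n(s))^4\big]=3\mu(g\star g)^2\le3C_T^2(t-s)^2.
\end{equation}
Let $w_T(x,\delta):=\sup\{|x(u)-x(v)|:u,v\in[0,T],\ |u-v|\le\delta\}$. Cut $[0,T]$ into $M$ intervals of length $\delta=T/M$. If $w_T(X_n,\delta)>3\epsilon$, then the event in Lemma~\ref{l:doob} occurs for one of these intervals. So \eqref{e:fourth} gives
\[
\limsup_{n\to\infty}\P\big(w_T(X_n,\delta)>3\epsilon\big)\le M\cdot2\epsilon^{-4}\cdot3C_T^2\delta^2=6\epsilon^{-4}C_T^2T\delta,
\]
which tends to $0$ as $M\to\infty$. Since $w_T(\xn,\delta)\le w_T(X_n^+,\delta)+w_T(X_n^-,\delta)$, the processes $\xn$ satisfy condition \eqref{e:modulus} of Lemma~\ref{l:criterion}. Together with finite-dimensional convergence, this proves $\xn\Rightarrow\cH$.
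\end{proof}

\subsection{Proof of H\"older continuity of $\cH$}

\begin{proof}
For $0\le s\le t\le T$, the function $g=e_t-e_s$ satisfies $|g|=h_t-h_s$. By \eqref{e:identify} and Lemma~\ref{l:scaling}, the centered normal variable $\cH(t)-\cH(s)$ has variance $\mu(g\star g)\le C_T(t-s)$. So for every integer $p\ge2$,
\[
\E\big[(\cH(t)-\cH(s))^{2p}\big]\le(2p-1)!!\,C_T^p\,(t-s)^p.
\]
As in \cite{TO}, the Kolmogorov--Chentsov theorem \cite[Theorem 2.2.8]{KS} now gives a continuous version that is H\"older of every exponent below $(p-1)/(2p)$. Continuous versions are indistinguishable, so we may let $p\to\infty$. This completes the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Appendix}

We state the two standard results quoted above. The first is the multivariate Mecke formula, divided by $m!$ and summed over the number $m$ of points.

\begin{lem}[{\cite[Theorem 4.4]{LP}}]\label{l:mecke}
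For every measurable function $\Phi\ge0$ of two finite sets,
\[
\E\Big[\sum_{\Y\subset\Qn}\Phi(\Y,\Qn\setminus\Y)\Big]=\int\E[\Phi(\Y,\Qn)]\,\Lambda_n(\mathrm d\Y).
\]
The same holds for real-valued $\Phi$ if either side is finite for $|\Phi|$.
\end{lem}

The second is the Arzel\`a--Ascoli criterion for convergence to a continuous limit; see also \cite[Theorem 15.5]{Billingsley} for a bounded time interval.

\begin{lem}[{\cite[Proposition VI.3.26]{JS}}]\label{l:criterion}
Let $Z_n$ be random elements of $D[0,\infty)$ such that $(Z_n(0))_n$ is tight and, for all $T,\epsilon>0$,
\begin{equation}\label{e:modulus}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\P\big(w_T(Z_n,\delta)>\epsilon\big)=0.
\end{equation}
Then $(Z_n)$ is tight in the $J_1$-topology and every limit point has continuous paths. In particular, if the finite-dimensional distributions of $Z_n$ converge, then $Z_n$ converges weakly to a continuous process with the limiting finite-dimensional distributions.
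\end{lem}

The statement in \cite{JS} assumes tightness of $\sup_{t\le T}|Z_n(t)|$. This follows from the hypotheses above, because the supremum is at most $|Z_n(0)|+\lceil T/\delta\rceil\,w_T(Z_n,\delta)$.

\end{document}
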